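\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}

\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}

\begin{document}

\title{A short proof that a wedge of circles is $\mathbb Q$-bad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ivanov and Mikhailov that, for a noncyclic free group $F$, the group $H_2(\hat F_\ZZ,\ZZ)$ has uncountable image in $H_2(\hat F_\QQ,\QQ)$ and in $H_2(\hat F_\ZZ,\ZZ/p)$. The proof uses Hopf's formula and multiplication of $3\times 3$ triangular matrices. With one additional counting lemma it also applies to the pro-$p$ completion of $F$.
\end{abstract}
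\maketitle

\section{Introduction}

Bousfield and Kan \cite{BK} attached to a space $X$ and a commutative ring $R$ a completion map $X\to R_\infty X$. The space is \emph{$R$-good} when this map is an $R$-homology equivalence, and \emph{$R$-bad} when it is not. For a wedge of circles, deciding between the two is a question about a free group $F$. Write $\gamma_n=\gamma_n(F)$ for its lower central series, and put
$$\hat F_\ZZ=\varprojlim F/\gamma_n,\qquad \hat F_\QQ=\varprojlim\,(F/\gamma_n)\otimes\QQ .$$
Here $N\to N\otimes \QQ$ is the Malcev completion, the universal homomorphism from a nilpotent group $N$ to a uniquely divisible nilpotent group. For $F$ of finite rank, let $\hat F_{\ZZ/p}$ be the pro-$p$ completion. In each case $R_\infty K(F,1)\simeq K(\hat F_R,1)$ by \cite[Ch.~IV, 5.3]{BK}. Homology of these groups always means their homology as discrete groups.

Bousfield showed that a wedge of two circles is $\ZZ$-bad \cite{B77} and $\ZZ/p$-bad \cite{B92}. He also raised the following question \cite[Problem 4.11]{B77}.

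\begin{problem}[Bousfield]
Let $F$ be free of finite rank and let $R$ be $\QQ$ or $\ZZ/n$. Is $H_2(\hat F_R,R)$ zero?
\end{problem}

Ivanov and Mikhailov gave a negative answer, for finite coefficients in \cite{IM18} and for rational coefficients in \cite{IM19}. The purpose of this note is to give a simpler proof of the two theorems of \cite{IM19}.

\begin{theorem}\label{th1}
If $F$ is a noncyclic free group, then the map $H_2(\hat F_\ZZ,\ZZ)\to H_2(\hat F_\QQ,\QQ)$ has uncountable image. In particular, $H_2(\hat F_\QQ,\QQ)$ is uncountable.
\end{theorem}

\begin{theorem}\label{th2}
If $F$ is a noncyclic free group and $p$ is a prime, then $H_2(\hat F_\ZZ,\ZZ)\otimes\ZZ/p$ is uncountable. Hence $H_2(\hat F_\ZZ,\ZZ/p)$ is uncountable and $H_2(\hat F_\ZZ,\ZZ)$ is not divisible.
\end{theorem}

Since $H_2(F,\QQ)=0$, Theorem~\ref{th1} has the following consequence.

\begin{corollary}
Every wedge of at least two circles is $\QQ$-bad.
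\end{corollary}

The proof in \cite{IM19} has three parts. A spectral sequence computes $H_2$ of the completed lamplighter group as the coinvariants of $\Lambda^2\QQ[\![x]\!]$. The classes $f\wedge 1$ are shown to be nonzero for all $f$ outside a countable field $K$. Finally, uncountably many of these classes are lifted to $\hat F_\ZZ$. The lifting requires solutions of $[r,a][s,b]=1$ with prescribed coefficients, which are built inductively from a family of identities in Lie rings. The same scheme has been adapted to Lie algebras \cite{IMZ} and to more general wedges \cite{Golub}; the latter paper quotes \cite{IM19} for the case of circles. More is now known about $H_2(\hat F_\ZZ,\ZZ)$ itself: it is not cotorsion \cite{BIM}, and it is in fact free abelian of uncountable rank \cite{IIKM}. The last result contains Theorem~\ref{th2}, but it rests on a structure theory of the finitely generated subgroups of $\hat F_\ZZ$.

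We discard the classes $f\wedge 1$ instead of lifting them. By a standard lemma, any commutator in the completion of $F(a,b)$ can be written as
$$[v,u]=[r,a][s,b],$$
and such a relation defines a class in $H_2$. We evaluate this class in a central extension of matrix groups in which $a$ becomes trivial and $b$ becomes diagonal. The right-hand side then contributes nothing, so we need no information about $r$ and $s$. This removes the Lie identities and the control of coefficients. It also becomes unnecessary to determine the completed lamplighter group or its homology.

We keep three ideas from \cite{IM19}: the action of $b$ on power series by $1+x$, the infinite products of Engel commutators, and linear algebra over a countable subfield of the Laurent series. Matrix groups of the shape used here go back to P.~Hall \cite{Hall}. Bounded commutator width was already applied to Bousfield's problem in \cite{IM18}, through a theorem of Nikolov and Segal on profinite groups.

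It is pointed out in \cite{IM19} that the method of that paper fails for pro-$p$ completions, because the ring of scalars becomes uncountable. In our argument it suffices to replace countable sets by null sets, so we also recover the main theorem of \cite{IM18}.

\begin{theorem}\label{th3}
If $F$ is a noncyclic free group of finite rank and $p$ is a prime, then the map $H_2(\hat F_\ZZ,\ZZ)\to H_2(\hat F_{\ZZ/p},\ZZ/p)$ has uncountable image.
\end{theorem}

Section 2 contains the matrix computation. Section 3 collects three elementary facts about the completions of $F$. Theorems~\ref{th1} and~\ref{th2} are proved together in Section 4. Section 5, on which they do not depend, treats Theorem~\ref{th3}. Throughout, $[g,h]=ghg^{-1}h^{-1}$.

\section{A technical result about triangular matrices}

Let $L$ be a field and let $E$ be the group of matrices
$$
(f,t,h;z):=\begin{pmatrix}1&f&z\\0&t&h\\0&0&1\end{pmatrix},
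\qquad f,h,z\in L,\quad t\in L^\times .
$$
They multiply by the rule
\begin{equation}\label{mult}
(f,t,h;z)(f',t',h';z')=(ft'+f',\ tt',\ h+th';\ z+z'+fh').
\end{equation}
The matrices $(0,1,0;z)$ form a central subgroup $Z$, which we identify with the additive group of $L$. Multiplication by $z\in Z$ adds $z$ to the corner entry. We write elements of $E/Z$ as triples $(f,t,h)$.

As for any central extension, a homomorphism $\varphi\colon H\to E/Z$ induces a homomorphism
$$\delta_\varphi\colon H_2(H,\ZZ)\longrightarrow Z=L.$$
To define it, write $H=P/N$ with $P$ free, and use Hopf's formula $H_2(H,\ZZ)=(N\cap[P,P])/[N,P]$, which is natural in $H$ \cite[Ch.~II, \S\S5--6]{Brown}. A lift $P\to E$ of $\varphi$ sends $N$ into $Z$ and therefore kills $[N,P]$. Its restriction to $N\cap[P,P]$ gives $\delta_\varphi$. Any two lifts agree on $[P,P]$, so $\delta_{\varphi\psi}=\delta_\varphi\psi_*$ for every homomorphism $\psi\colon H'\to H$.

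\begin{prop}\label{key}
Let $\varphi\colon H\to E/Z$ be a homomorphism. Suppose that $a,b,u,v,r,s\in H$ satisfy $[v,u]=[r,a][s,b]$ and
$$\varphi(a)=1,\quad \varphi(b)=(0,t,0),\quad \varphi(v)=(1,1,0),\quad \varphi(u)=(f,1,h).$$
Then $h$ belongs to the image of $\delta_\varphi$.
\end{prop}

\begin{proof}
For $g\in H$ let $\tilde g\in E$ be the lift of $\varphi(g)$ with corner entry $0$. Choosing preimages of the six elements in $P$ turns the given relation into an element of $N\cap [P,P]$. Central factors do not affect commutators, so $\delta_\varphi$ sends its class to
$$[\tilde v,\tilde u]\,\bigl([\tilde r,\tilde a][\tilde s,\tilde b]\bigr)^{-1}\in Z .$$
Here $[\tilde v,\tilde u]=(0,1,0;h)$ by \eqref{mult}, and $[\tilde r,\tilde a]=1$ because $\tilde a=1$. It follows that $[\tilde s,\tilde b]\in Z$. Since $\tilde b=(0,t,0;0)$, both $\tilde s\tilde b$ and $\tilde b\tilde s$ have corner entry $0$. Hence $[\tilde s,\tilde b]=1$, and the displayed element is $h$.
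\end{proof}

\section{Completions of a free group}

From now on $F$ is free on $a,b$. The first lemma is well known; see \cite[Lemma 1.23]{DDMS} for its version for nilpotent groups.

\begin{lemma}\label{width}
Every commutator $w$ in $\hat F_\ZZ$ equals $[r,a][s,b]$ for some $r,s\in\hat F_\ZZ$.
\end{lemma}

\begin{proof}
We construct $r_n,s_n\in F$ such that $w=[r_n,a][s_n,b]$ in $F/\gamma_n$, starting with $r_2=s_2=1$. The commutator map $\gamma_{n-1}/\gamma_n\times F/\gamma_2\to\gamma_n/\gamma_{n+1}$ is bilinear, and its values generate the target. So, given $r_n$ and $s_n$, there are $r',s'\in\gamma_{n-1}$ such that in $F/\gamma_{n+1}$
$$w=[r_n,a][s_n,b]\,[r',a][s',b]=[r_nr',a][s_ns',b].$$
The second equality holds because $[r',a]$ and $[s',b]$ are central there. Put $r_{n+1}=r_nr'$ and $s_{n+1}=s_ns'$. The two sequences converge in $\hat F_\ZZ$ to the required elements.
\end{proof}

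We treat the two cases
$$(G,k)=(\hat F_\QQ,\QQ)\qquad\text{and}\qquad (G,k)=(\hat F_\ZZ,\ZZ/p)$$
together. Functions on $G$ are evaluated on $\hat F_\ZZ$ through the natural map $\iota\colon\hat F_\ZZ\to G$. In the definition of $E$ we take $L=k(\!(x)\!)$, the field of Laurent series.

\begin{lemma}\label{rep}
The assignment $a\mapsto(x,1,x;0)$, $b\mapsto(0,1+x,0;0)$ extends to a homomorphism
$$\rho\colon G\longrightarrow E,\qquad \rho(g)=(\alpha(g),\chi(g),\beta(g);*),$$
which is continuous for the inverse limit topology on $G$ and the $x$-adic topology on $E$. The set $\chi(G)$ is countable.
\end{lemma}

\begin{proof}
Let $T_n$ be the group of matrices $(f,t,h;z)$ over $k[x]/x^n$ that are congruent to the identity modulo $x$. Then $T_n=1+J$ for a $k$-algebra $J$ with $J^n=0$. Hence $\gamma_n(T_n)=1$, and for $k=\QQ$ the bijection $\log\colon T_n\to J$ shows that $T_n$ is uniquely divisible. So the map $F\to T_n$ given by the assignment factors uniquely through $F/\gamma_n$, and for $k=\QQ$ through $(F/\gamma_n)\otimes\QQ$. The inverse limit of these maps is $\rho$. The middle entries of $T_n$ form an abelian group, so in the same way $\chi$ factors through $F/\gamma_2=\ZZ^2$ or through $(F/\gamma_2)\otimes\QQ=\QQ^2$.
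\end{proof}

Put $a_1=a$ and $a_{n+1}=[b,a_n]$, so that $a_n\in\gamma_n$. For a sequence $q=(q_1,q_2,\dots)\in\{0,1\}^\NN$ define
$$u_q=a_1^{q_1}a_2^{q_2}a_3^{q_3}\cdots\in\hat F_\ZZ .$$

\begin{lemma}\label{series}
We have $\chi(u_q)=1$. If $q$ and $q'$ first differ in the $n$th place, then each of $\alpha(u_q)-\alpha(u_{q'})$ and $\beta(u_q)-\beta(u_{q'})$ has lowest term $\pm x^n$. In particular, the maps $q\mapsto\alpha(u_q)$ and $q\mapsto\beta(u_q)$ are injective.
\end{lemma}

\begin{proof}
All $a_n$ lie in $\ker\chi$. By \eqref{mult}, $\alpha$ and $\beta$ are additive on $\ker\chi$, and for $g\in\ker\chi$ we have $\alpha(bgb^{-1})=(1+x)^{-1}\alpha(g)$ and $\beta(bgb^{-1})=(1+x)\beta(g)$. So passing from $a_n$ to $a_{n+1}$ multiplies $\alpha$ by $-x/(1+x)$ and $\beta$ by $x$. By continuity, $\chi(u_q)=1$ and
\[
\alpha(u_q)=\sum_{n\geq1}q_n\frac{x^n}{(-1-x)^{n-1}},\qquad
\beta(u_q)=\sum_{n\geq1}q_nx^n. \qedhere
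\]
\end{proof}

\section{Proof of Theorems 1 and 2}

Every noncyclic free group retracts onto $F(a,b)$, and the completions are functorial. So we may assume that $F=F(a,b)$.

Let $K\subseteq L$ be the subfield generated by $x$ and $\chi(G)$. It is countable. By Lemma~\ref{series}, one of the elements $u_q$, call it $v$, has $\alpha(v)\notin K$. Choose $K$-linear maps $\lambda,\mu\colon L\to L$ such that
$$\lambda(K)=0,\qquad \lambda(\alpha(v))=1,\qquad \ker\mu=K+K\beta(v),$$
and define
$$\varphi\colon G\longrightarrow E/Z,\qquad
\varphi(g)=\bigl(\lambda(\alpha(g)),\ \chi(g),\ \mu(\beta(g))\bigr).$$
This is a homomorphism by \eqref{mult}, because $\lambda$ and $\mu$ are additive and commute with multiplication by the elements of $\chi(G)$. Since $x\in K$, we have
\begin{gather*}
\varphi(a)=1,\qquad \varphi(b)=(0,1+x,0),\\
\varphi(v)=(1,1,0),\qquad \varphi(u_q)=\bigl(*,1,\mu(\beta(u_q))\bigr).
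\end{gather*}
For each $q$, Lemma~\ref{width} gives a relation $[v,u_q]=[r,a][s,b]$ in $\hat F_\ZZ$. By Proposition~\ref{key}, the element $\mu(\beta(u_q))$ lies in the image of $\delta_{\varphi\iota}=\delta_\varphi\iota_*$. The series $\beta(u_q)$ are pairwise distinct and $\ker\mu$ is countable, so this image is uncountable.

Since $L$ is a $k$-vector space, $\delta_\varphi\iota_*$ factors as
$$H_2(\hat F_\ZZ,\ZZ)\longrightarrow H_2(G,\ZZ)\otimes k\longrightarrow L .$$
Thus the first arrow has uncountable image. By the universal coefficient theorem, $H_2(G,\ZZ)\otimes k$ embeds in $H_2(G,k)$. For $k=\QQ$ this proves Theorem~\ref{th1}, and for $k=\ZZ/p$ it proves Theorem~\ref{th2}. \qed

\section{Proof of Theorem 3}

Again we may assume that $F=F(a,b)$. Take $(G,k)=(\hat F_{\ZZ/p},\ZZ/p)$. The groups $T_n$ are finite $p$-groups, so $\rho$ extends continuously to $G$. Define $K$ as before. It is now uncountable, and we need another reason for it to be small. In \cite{IM18} the Baire category theorem serves a similar purpose. We use the uniform product measure on $\{0,1\}^\NN$.

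\begin{lemma}\label{null}
Let $W\subseteq L$ be a finite-dimensional $K$-subspace, and let $\eta$ be $\alpha$ or $\beta$. Then the set of $q$ with $\eta(u_q)\in W$ is null.
\end{lemma}

\begin{proof}
Since $x\in K$, the space $W$ is spanned by some $w_1,\dots,w_d\in k[\![x]\!]$. The finite sums of elements of $\chi(G)$ form a subring of $k[\![x]\!]$ with fraction field $K$. So if $\eta(u_q)\in W$, then for some $m$ there is an equation
$$c_0\,\eta(u_q)=c_1w_1+\dots+c_dw_d$$
in which each $c_i$ is a sum of at most $m$ elements of $\chi(G)$, and $x^m\nmid c_0$. It suffices to show that the sequences $q$ admitting such an equation with a fixed $m$ form a null set.

Let $n>m$ be a power of $p$. Modulo $x^n$ the group $\chi(G)$ is generated by $1+x$, and it has at most $n$ elements because $(1+x)^n=1+x^n$. Hence there are at most $(n+1)^{m(d+1)}$ tuples $(c_0,\dots,c_d)$ modulo $x^n$. Each tuple determines $\eta(u_q)$ modulo $x^{n-m+1}$, and so determines $q_1,\dots,q_{n-m}$ by Lemma~\ref{series}. Our set therefore has outer measure at most $(n+1)^{m(d+1)}2^{m-n}$, which tends to $0$ as $n\to\infty$.
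\end{proof}

Section 4 used the countability of $K$ twice. The first use was to find $v$ with $\alpha(v)\notin K$, and such a $v$ exists by Lemma~\ref{null} with $W=K$. The second was to show that $q\mapsto\mu(\beta(u_q))$ takes uncountably many values. The fibre of this map containing $q'$ is null, by Lemma~\ref{null} with $W=K+K\beta(v)+K\beta(u_{q'})$, so there are uncountably many fibres. The rest of Section 4 applies without change and proves Theorem~\ref{th3}. \qed

\end{document}
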